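# Prandtl–Batchelor flows in a channel with large wall data and arbitrary slip length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct steady Navier–Stokes flows with viscosity $\varepsilon^2$ in a periodic channel with Navier friction conditions. We prove that they equal a Couette flow plus two Prandtl layers, up to an error $O(\varepsilon)$. The wall velocities may be any smooth positive functions, whereas earlier constructions with layers of order one required them to be nearly constant. The estimate is uniform over all slip lengths $\delta\in[0,\infty)$, including no-slip. Walls moving in opposite directions are also covered, away from one exceptional slip length.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\Omega=\mathbb T\times(0,1)$ and $s_i=(-1)^i$. We study steady flows $\mathbf u=(u,v)$ with periodic pressure:

$$\mathbf u\cdot\nabla\mathbf u+\nabla p=\varepsilon^2\Delta\mathbf u,\qquad \operatorname{div}\mathbf u=0\quad\text{in }\Omega,\tag{1.1}$$

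$$v=0,\qquad u-s_i\delta\,u_y=f_i(x)\quad\text{on }y=i,\quad i=0,1.\tag{1.2}$$

Here $\delta\ge0$ is the slip length. A bar denotes the mean in $x$.

### 1.1 Known results

The Prandtl–Batchelor principle [1] predicts a limit of constant vorticity as $\varepsilon\to0$; see Gui, Xie and Xu [7] for a rigorous selection theorem. For $\delta=0$, the Batchelor–Wood formula [1, 14] predicts that the limiting speed at wall $i$ is $(\overline{f_i^2})^{1/2}$. The best existence results for (1.1)–(1.2) known to us are the following.

* **Chen, Wang and Wang [2]** take $\delta=\varepsilon^\alpha$ and $\bar f_0\bar f_1>0$. They justify the Prandtl expansion for $\alpha\ge0$ when $|1-\alpha|$ or its reciprocal is an integer. They sketch extensions to rational $\alpha\geq 0$ and irrational $\alpha\in(0,1)$, and leave $\alpha<0$ and irrational $\alpha>1$ open. For $\alpha\ge1$, where the layers persist at leading order, they require $f_i=\bar f_i+\sigma g_i$ with $\sigma$ small.
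* **Jia and Tao [9]** treat $\delta=0$ when $f_0,f_1$ are small perturbations of constants of opposite signs.
* **Fei, Pan and Zhao [6]** treat $\delta=0$ with one wall at rest and the other moving at nearly constant speed.

The results of Fei, Gao, Lin and Tao for the disk and the annulus [4, 5] also assume nearly constant wall speed. The periodic Prandtl layers of Kim [10] and of Drivas, Iyer and Nguyen [3] are likewise perturbative. A different slip condition is studied in [13].

### 1.2 New results

Throughout,

$$\lambda=\delta/\varepsilon,\qquad a=(1+\lambda)^{-1},\qquad y_0=y,\qquad y_1=1-y,\qquad \Omega_\tau=\mathbb T\times(\tau,1-\tau).$$

Let $D=\mathbb T\times[0,\infty)$. Let $\mathcal S$ be the space of smooth functions on $D$ that decay rapidly with all derivatives. Put $\mathcal S_c=\mathbb R\oplus\mathcal S$, and write $g_\infty$ for the limit at infinity of $g\in\mathcal S_c$.

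A *layer with data* $(f,\lambda)$ is a function $P\in\mathcal S_c$ with $\inf|P|>0$ that solves

$$\mathcal P(P):=PP_x-P_z\int_0^zP_x\,dz'-P_{zz}=0,\qquad \mathcal R_\lambda P:=(P-\lambda P_z)|_{z=0}=f.\tag{1.3}$$

**Theorem 1.** *Let $f\in C^\infty(\mathbb T)$ with $\bar f\ne0$. For each $\lambda\ge0$ there is at most one layer $P[f,\lambda]$. It exists for all sufficiently large $\lambda$, and for every $\lambda\ge0$ if $f$ has no zero. Its limit $\mathcal B(f,\lambda)=P[f,\lambda]_\infty$ has the sign of $\bar f$, and*

$$(\bar f)^2\le\mathcal B(f,\lambda)^2\le\overline{f^2}.$$

*The upper bound is attained when $\lambda=0$, and $\mathcal B(f,\lambda)=\bar f+O(\lambda^{-2})$ as $\lambda\to\infty$.*

The affine function $\ell$ with $\ell(i)-s_i\delta\ell'=c_i$ for $i=0,1$ is

$$\ell_\delta[c_0,c_1](y)=c_0+(c_1-c_0)\frac{y+\delta}{1+2\delta}.$$

**Theorem 2.** *Let $f_0,f_1\in C^\infty(\mathbb T)$ have nonzero means, and let $m>0$. There are constants $\Lambda\ge0$ and $\varepsilon_0,C>0$, with $\Lambda=0$ if $f_0$ and $f_1$ have no zeros, such that the following holds. Suppose that $0<\varepsilon\le\varepsilon_0$, $\Lambda\varepsilon\le\delta<\infty$, and*

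$$\big|\ell_\delta[\bar f_0,\bar f_1](i)\big|\ge m,\qquad i=0,1.\tag{H}$$

*Then the layers $P_i=P[f_i,\lambda]$ exist. Put $b_i=\mathcal B(f_i,\lambda)$ and $\ell=\ell_\delta[b_0,b_1]$. Problem (1.1)–(1.2) has a smooth solution with*

$$\Big\|u-\ell(y)-\sum_{i=0,1}\big(P_i(x,y_i/\varepsilon)-b_i\big)\Big\|_{L^\infty(\Omega)}+\|v\|_{L^\infty(\Omega)}\le C\varepsilon.\tag{1.4}$$

*Moreover, there is a number $A$ with $|A-\ell'|\le C\varepsilon$ such that, for all $n\geq1$ and $\tau\in(0,\frac12)$,*

$$\|u_y-v_x-A\|_{H^2(\Omega_\tau)}\le C_{n,\tau}\,\varepsilon^n.\tag{1.5}$$

*The constants $C$ and $C_{n,\tau}$ do not depend on $\varepsilon$ or $\delta$.*

If $\bar f_0\bar f_1>0$, then (H) holds for all $\delta$ with $m=\min|\bar f_i|$. So **for arbitrary smooth positive $f_0,f_1$, the theorem holds uniformly for all $\delta\in[0,\infty)$.**

If $\bar f_0\bar f_1<0$, then (H) with $m$ small only excludes a small neighbourhood of $\delta_c=\min|\bar f_i|/|\bar f_0+\bar f_1|\in(0,\infty]$. At this value the limiting flow stagnates on a wall. Taking $\delta=0$ removes the smallness assumption from the main theorem of [9].

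**Corollary 3.** *Let $\delta=\varepsilon^\alpha$ with any $\alpha\in\mathbb R$. Assume $f_0,f_1>0$ if $\alpha\ge1$, and only $\bar f_0,\bar f_1>0$ if $\alpha<1$. For small $\varepsilon$ there are solutions equal to a Couette flow plus the following layers, with the stated $L^\infty$ error.*

| $\alpha$ | Couette velocity at $y=i$ | layer at $y=i$ | error |
|---|---|---|---|
| $\alpha>1$ | $(\overline{f_i^2})^{1/2}$ | $P[f_i,0]-\mathcal B(f_i,0)$ | $O(\varepsilon^{\min(1,\alpha-1)})$ |
| $\alpha=1$ | $\mathcal B(f_i,1)$ | $P[f_i,1]-\mathcal B(f_i,1)$ | $O(\varepsilon)$ |
| $0<\alpha<1$ | $\bar f_i$ | none | $O(\varepsilon^{\min(\alpha,1-\alpha)})$ |
| $\alpha=0$ | $(2\bar f_i+\bar f_{1-i})/3$ | none | $O(\varepsilon)$ |
| $\alpha<0$ | $(\bar f_0+\bar f_1)/2$ | none | $O(\varepsilon^{\min(1,-\alpha)})$ |

This gives the rates of [2] without smallness, and it covers the exponents left open there. We do not claim global uniqueness. We also do not treat a wall at rest, or wall velocities with zeros when $\delta<\Lambda\varepsilon$.

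### 1.3 Method and notation

We use several existing ideas:

* the von Mises transformation, and the classical $L^1$-contraction argument for nonlinear diffusion;
* outer expansions with constant vorticity [2, 4, 9];
* the quotient multiplier $v/U$ of Guo and Nguyen [8];
* a proof by contradiction with separate wall and interior estimates and with cutoffs that follow streamlines, as in Jia and Tao [9].

Two further ingredients remove the smallness and give uniformity in $\delta$. First, $P-\lambda P_z$ solves a Dirichlet problem from which $P$ is recovered by averaging. This gives estimates that are uniform in $\lambda$. Second, an approximate kernel element of the linearized Navier–Stokes operator, magnified at a wall, converges to a kernel element of the linearized Prandtl operator. An $L^1$ argument shows that this kernel is trivial at every amplitude.

We write $g=O_{\mathcal S}(\rho)$ if $g/\rho$ stays in a bounded subset of $\mathcal S$ as the parameters vary. For numbers, and for functions on $\mathbb T$, $O(\rho)$ has the same meaning with $C^\infty(\mathbb T)$ in place of $\mathcal S$. For $g\in\mathcal S_c$,

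$$g=O_a(\rho)\quad\text{means}\quad g_\infty=O(\rho)\ \text{ and }\ g-g_\infty=O_{\mathcal S}(a\rho).$$

We always take $\varepsilon\le1$, so that

$$a\lambda\le1,\qquad a\delta\le\varepsilon,\qquad a(1+\delta)\le1.\tag{1.6}$$

Finally, $\langle z\rangle=(1+z^2)^{1/2}$, $\nabla^\perp=(\partial_y,-\partial_x)$, and $\|\cdot\|$ is the $L^2$ norm.

## 2. Periodic layers of arbitrary amplitude

In this section $\lambda\in[0,\infty)$ is a free parameter and $x$ plays the role of time. For non-integer $\nu>0$, $C^\nu$ is the parabolic Hölder space on $D$, of order $\nu$ in the normal variable $\eta$ and $\nu/2$ in $x$. Put $|J|_n=\sup\langle\eta\rangle^n|J|$. By interpolation, a family bounded in every $C^\nu$ and in every $|\cdot|_n$ is bounded in $\mathcal S$.

### 2.1 Linear equations

Let $k$ be measurable with $0<k_-\le k\le k_+$, and consider

$$\zeta_x=(k\zeta_\eta+J)_\eta\quad\text{in }D,\qquad \zeta(\cdot,0)=r.\tag{2.1}$$

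We use two classical local estimates, valid in the interior and, for $r=0$, up to the boundary [11, Chs. III–IV; 12, Chs. IV, VI].

* (De Giorgi–Nash–Moser.) For some $\gamma=\gamma(k_\pm)\in(0,1)$, the $C^\gamma$ norm of a weak solution on a cylinder is controlled by $\|\zeta\|_{L^2}+\|J\|_{L^\infty}$ on a larger cylinder.
* (Schauder.) If $k,J\in C^\nu$, then $\zeta\in C^{\nu+1}$, with the corresponding local bound.

**Lemma 2.1.** *Let $r$ be smooth and $|J|_n<\infty$ for some $n\ge3$. Then (2.1) has a unique bounded weak solution. It has a constant limit $\zeta_\infty$, and*

$$\|\zeta_\eta\|+\|\zeta\|_{C^\gamma}+|\zeta-\zeta_\infty|_{n-2}\le C(k_\pm,n)\big(\|r\|_{C^1(\mathbb T)}+|J|_n\big).$$

*If $J=0$, then $\min r\le\zeta\le\max r$. If $r=O(1)$, $|J|_3=O(1)$, and $k,J$ are bounded in $C^\nu$, then $\zeta$ is bounded in $C^{\nu+1}$.*

*Proof.* Let $J=0$ and let $\zeta$ be bounded. Test with $(\zeta-\max r)_+\,\theta(\eta/R)^2$, where $\theta$ is a cutoff equal to $1$ near $0$. This gives $\int\theta^2|\partial_\eta(\zeta-\max r)_+|^2\le C/R$. The maximum principle and uniqueness follow.

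Subtracting $re^{-\eta}$ replaces $J$ by $J+(r'-kr)e^{-\eta}$, so we may now assume $r=0$. The periodic problem on $0<\eta<R$ with zero Dirichlet data has a solution with $\|\zeta_\eta\|\le\|J\|/k_-$. Letting $R\to\infty$ gives a solution on $D$ with the same bound.

Let $D_j=\mathbb T\times(j,j+2)$, let $c_j$ be the mean of $\zeta$ on $D_j$, and put $e_j=\int_{\eta>j}\zeta_\eta^2$. We have

$$\|\zeta-c_j\|_{L^2(D_j)}\le C\big(\|\zeta_\eta\|_{L^2(D_j)}+\|J\|_{L^2(D_j)}\big).$$

Indeed, average $\zeta$ in $\eta$ against a bump function. By the equation, the $x$-derivative of this average is controlled by $\zeta_\eta$ and $J$.

Now test with $(\zeta-c_j)\theta(\eta)$, where $\theta$ increases from $0$ to $1$ on $(j,j+2)$. Hardy's inequality justifies this at infinity. We obtain

$$e_{j+2}\le C(e_j-e_{j+2})+C\int_{\eta>j}J^2.$$

Iterating gives $e_j\le C\langle j\rangle^{1-2n}|J|_n^2$. The De Giorgi–Nash–Moser estimate then bounds $\zeta-c_j$ in $C^\gamma$ on $j+\frac12\le\eta\le j+\frac32$ by $C\langle j\rangle^{1/2-n}|J|_n$. Summing in $j$ and using the boundary estimate proves the stated inequality. The last assertion is the Schauder estimate. ∎

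For continuous $k$ and bounded continuous $\xi$, the unique bounded solution of $Q/k-\lambda Q_\eta=\xi$ is

$$Q=T_k\xi:=\int_0^\infty\xi(x,\eta+\lambda t)\exp\Big(-\int_0^t\frac{dt'}{k(x,\eta+\lambda t')}\Big)\,dt.$$

If $k\in C^\nu$, the $C^\nu$ norm of the exponential is at most $e^{-t/k_+}$ times a polynomial in $t$. Hence, uniformly in $\lambda\ge0$,

$$|T_k\xi(x,\eta)|\le k_+\sup_{\eta'\ge\eta}|\xi(x,\eta')|,\qquad \|T_k\xi\|_{C^\nu}\le C(\nu,k_\pm,\|k\|_{C^\nu})\,\|\xi\|_{C^\nu}.\tag{2.2}$$

Next, for smooth $k$, consider

$$g_x=(kg)_{\eta\eta}+G\quad\text{in }D,\qquad g-\lambda(kg)_\eta=r\quad\text{at }\eta=0.\tag{2.3}$$

**Lemma 2.2.** *Let $g$ solve (2.3), with $g,g_x,g_\eta,g_{\eta\eta}\in L^2_{\rm loc}(D)$ and $\overline{|g|}(\eta)=o(\eta)$ at infinity. Then*

$$\sup_\eta\overline{k|g|}\le k_+\overline{|r|}+\int_0^\infty(k_+\lambda+\eta)\,\overline{|G|}\,d\eta.$$

*Proof.* Put $Q=kg$, $M(\eta)=\overline{|Q|}$ and $\mu(\eta)=\overline{Q_\eta\operatorname{sgn}Q}$. For $j_t(Q)=(Q^2+t^2)^{1/2}$, convexity gives

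$$\partial_\eta^2\,\overline{j_t(Q)}\ge\overline{j_t'(Q)g_x}-\overline{|G|}.$$

As $t\to0$, the first term on the right tends in $L^1_{\rm loc}$ to $\overline{\partial_x|g|}=0$. Also $\partial_\eta\overline{j_t(Q)}\to\mu$ at every $\eta\ge0$. Therefore $M(\eta)=M(0)+\int_0^\eta\mu$, and

$$\mu(\eta_2)\ge\mu(\eta_1)-\int_{\eta_1}^\infty\overline{|G|}\qquad(\eta_2\ge\eta_1\ge0).$$

Since $M=o(\eta)$, this forces $\mu(\eta)\le\int_\eta^\infty\overline{|G|}$ for every $\eta\geq0$. Thus $M\le M(0)+\int\eta\overline{|G|}$. Multiplying the boundary condition by $\operatorname{sgn}g$ gives $\overline{|g|}(0)\le\overline{|r|}+\lambda\mu(0)$, which bounds $M(0)$. ∎

**Lemma 2.3.** *Let $k\ge k_->0$, $k=O_a(1)$, $G=O_{\mathcal S}(a)$ and $r=O(1)$. Then (2.3) has a unique solution $g\in\mathcal S_c$, and $g=O_a(1)$. If $G=0$, then $g_\infty=\bar r+O(a)$.*

*Proof.* Uniqueness is Lemma 2.2. Put

$$h=k_\eta-\lambda k_x,\qquad J=-\int_\eta^\infty G-\lambda kG.$$

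Both are $O_{\mathcal S}(1)$. For any smooth $g$, set $\xi=g-\lambda(kg)_\eta$ and $\mathcal E=g_x-(kg)_{\eta\eta}-G$. Direct differentiation gives

$$\xi_x-(k\xi_\eta+hg+J)_\eta=\mathcal E-\lambda(k\mathcal E)_\eta.\tag{2.4}$$

Given $g\in C_b(D)$, let $\xi$ solve (2.1) with $hg+J$ in place of $J$, and put $\mathcal Kg=k^{-1}T_k\xi$. By Lemma 2.1, $\mathcal K$ is a compact affine map on $C_b(D)$.

A fixed point lies in every $C^\nu$, by alternating Lemma 2.1 and (2.2). For a fixed point the left side of (2.4) vanishes, so $k\mathcal E=T_k0=0$. Thus fixed points solve (2.3). By Lemma 2.2, the linear part of $\mathcal K$ has no nonzero fixed point. The Fredholm alternative gives a fixed point $g$ of $\mathcal K$.

Lemma 2.2 gives $\sup_\eta\overline{|g|}\le C$. Lemma 2.1 and (2.2) give $\|g\|_{C^\gamma}\le C(1+\|g\|_{L^\infty})$. Since

$$\|g\|_{L^\infty}\le t\|g\|_{C^\gamma}+C_t\sup_\eta\overline{|g|}\qquad\text{for every }t>0,$$

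$g$ is bounded in $C^\gamma$ uniformly in $\lambda$. Hence $g$ and $\xi$ are uniformly bounded in every $C^\nu$.

By Lemma 2.1, $\xi-\xi_\infty=O_{\mathcal S}(1)$. The identity $kg-k_\infty\xi_\infty=T_k(\xi-k_\infty\xi_\infty/k)$ and (2.2) give $g-\xi_\infty=O_{\mathcal S}(1)$. For $\lambda\ge1$ we also have $(kg)_\eta=(g-\xi)/\lambda=O_{\mathcal S}(a)$. Hence $g=O_a(1)$ in all cases.

If $G=0$, then $\overline{kg}$ is affine and bounded, hence constant. Averaging the boundary condition gives $\bar g(0)=\bar r$, and so $g_\infty=\bar r+O(a)$. ∎

### 2.2 The nonlinear problem

The map $P(x,z)\mapsto-P(-x,z)$ exchanges positive and negative layers, so in the proofs we assume $P>0$. The von Mises variables are

$$\eta=\int_0^zP\,dz',\qquad w(x,\eta)=P(x,z),\qquad z=\int_0^\eta\frac{d\eta'}{w}.$$

In these variables,

$$\mathcal P(P)=w\big(w_x-(w^2/2)_{\eta\eta}\big),\qquad \mathcal R_\lambda P=\big(w-\lambda(w^2/2)_\eta\big)|_{\eta=0}.\tag{2.5}$$

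If $P$ or $w$ is bounded in $\mathcal S_c$ and bounded away from zero, this change of variables and its inverse preserve $O_{\mathcal S}$ bounds.

**Proposition 2.4.** *Let $\mathcal F\subset C^\infty(\mathbb T)$ be bounded and let $c>0$. There is $\Lambda_*$ with the following property. Suppose $f\in\mathcal F$ and either*

1. *$|f|\ge c$ and $\lambda\ge0$, or*
2. *$|\bar f|\ge c$ and $\lambda\ge\Lambda_*$.*

*Then there is a layer $P$ with data $(f,\lambda)$ such that $|P|\ge c/2$, $P=O_a(1)$ and $P_\infty=\bar f+O(a)$.*

*Proof.* Assume $\bar f>0$, and let $M=\sup_{f\in\mathcal F}\|f\|_{L^\infty}$. Choose a smooth function $\kappa$ with $c/4\le\kappa\le2M$ and $\kappa(w)=w$ on $[c/2,M]$. Let $K'=\kappa$. We first solve, for any $\lambda\geq0$,

$$w_x=K(w)_{\eta\eta},\qquad (w-\lambda K(w)_\eta)|_{\eta=0}=f.\tag{2.6}$$

*An ordinary differential equation.* For $\zeta\in C^\gamma$, the equation $w-\lambda K(w)_\eta=\zeta$ has a solution $w=W[\zeta]$ with $\inf\zeta\le w\le\sup\zeta$. For $\lambda>0$, solve backwards from $w(R)=\zeta(R)$, use the two constants as barriers, and let $R\to\infty$. Any two bounded solutions satisfy

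$$K(w_1)-K(w_2)=T_k(\zeta_1-\zeta_2),\qquad k=\int_0^1\kappa\big(w_2+t(w_1-w_2)\big)\,dt.\tag{2.7}$$

So $W$ is well defined and is Lipschitz in the supremum norm, uniformly in $\lambda$. Applying this to translates gives $\|W[\zeta]\|_{C^\gamma}\le C\|\zeta\|_{C^\gamma}$.

*A fixed point.* Map $\zeta$ to the solution of (2.1) with $k=\kappa(W[\zeta])$, $J=0$ and $r=f$. By Lemma 2.1, the image lies in a fixed set of the form

$$\{\zeta:\ \|\zeta\|_{C^\gamma}+|\zeta-\zeta_\infty|_1\le C\}.$$

This set is convex and compact in $C_b(D)$. The map is continuous on it, by the bounds and the uniqueness in Lemma 2.1. Schauder's theorem gives a fixed point $\zeta$. Put $w=W[\zeta]$ and $k=\kappa(w)$. Then $\min f\le w\le\max f$.

*Uniform bounds.* If $w$ is bounded in $C^\nu$, then $\zeta$ is bounded in $C^{\nu+1}$. Applying (2.7) to translates gives $K(w)_\eta=T_k\zeta_\eta$. If $\nu>1$, it also gives $K(w)_x=T_k\zeta_x$. If $\nu<1$, it shows that $w$ inherits the Hölder bound of $\zeta$ in $x$. By (2.2), $w$ is bounded in $C^{\nu+1}$. Starting from $\nu=\gamma$, we bound all derivatives uniformly in $\lambda$.

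Let $b=\zeta_\infty$. Lemma 2.1, and (2.7) with $w_2=\zeta_2=b$, show that $\zeta-b$ and $w-b$ are $O_{\mathcal S}(1)$. For $\lambda\ge1$ we have $K(w)_\eta=(w-\zeta)/\lambda$. Hence $w-b=O_{\mathcal S}(a)$.

*Conclusion.* The bounded function $\mathcal E=w_x-K(w)_{\eta\eta}$ satisfies

$$\mathcal E-\lambda(k\mathcal E)_\eta=\zeta_x-(k\zeta_\eta)_\eta=0.$$

So $\mathcal E=0$, and (2.6) holds. Averaging in $x$ shows that $\overline{K(w)}$ is constant and that $\bar w(0)=\bar f$. Thus $|w-\bar f|\le Ca$. In case 1, and in case 2 with $\Lambda_*$ large, $w$ takes values in $[c/2,M]$. There $\kappa(w)=w$, so (2.5) gives the layer. ∎

**Proof of Theorem 1.** Existence is Proposition 2.4. For any positive layer, averaging (2.5) gives

$$\overline{P(\cdot,0)}=\bar f,\qquad \overline{P(\cdot,0)^2}=P_\infty^2.$$

In particular, every layer has the sign of $\bar f$. If $w,\tilde w$ come from positive layers with data $(f,\lambda)$ and $(\tilde f,\lambda)$, then $w-\tilde w$ solves (2.3) with $k=(w+\tilde w)/2$, $G=0$ and $r=f-\tilde f$. Lemma 2.2 gives uniqueness.

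The number $P_\infty^2-(\bar f)^2$ is the variance of $P(\cdot,0)$. It is therefore nonnegative, and it is $O(a^2)$ for large $\lambda$. Multiplying the equation for $w$ by $w$ gives $-\overline{PP_z}(0)=\int_0^\infty\overline{ww_\eta^2}\,d\eta$. Hence

$$\overline{f^2}=P_\infty^2+2\lambda\int_0^\infty\overline{ww_\eta^2}\,d\eta+\lambda^2\,\overline{P_z^2}(0),$$

which proves the remaining claims. ∎

We also need the dependence on the data. Let $P,\tilde P$ be layers from Proposition 2.4 with the same sign and the same $\lambda$, and suppose $f-\tilde f=O(\rho)$. Then

$$P_\infty-\tilde P_\infty=\overline{f-\tilde f}+O(a\rho),\qquad \|(P-P_\infty)-(\tilde P-\tilde P_\infty)\|_{L^\infty}\le Ca\rho.\tag{2.8}$$

Indeed, Lemma 2.3 applied to $(w-\tilde w)/\rho$ gives these bounds for $w,\tilde w$. The values $\eta,\tilde\eta$ that correspond to the same $(x,z)$ are comparable to $z$ and differ by at most $C\rho z$. Since $|w_\eta|\le Ca\langle\eta\rangle^{-1}$, (2.8) follows.

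### 2.3 The linearized Prandtl operator

Write $\mathcal P(P)=B(P,P)-P_{zz}$, where $B(p,q)=pq_x-q_z\int_0^zp_x$. The linearization at $P$ is

$$\mathcal L_Pu=B(P,u)+B(u,P)-u_{zz}.$$

**Proposition 2.5.**

*(a) Let $P$ be a layer and $\lambda\in[0,\infty)$. Suppose $u,u_x,u_{zz}\in L^2_{\rm loc}(D)$ and $u_z\in L^2(D)$. If $\mathcal L_Pu=0$ and $\mathcal R_\lambda u=0$, then $u=0$.*

*(b) Let $P$ be as in Proposition 2.4, $G=O_{\mathcal S}(a)$ and $r=O(1)$. Then $\mathcal L_Pu=G$, $\mathcal R_\lambda u=r$ has a solution $u=O_a(1)$. If $G=0$, then $u_\infty=\bar r+O(a)$.*

*Proof.* A variation $u$ of $P$ induces a variation $g$ of $w$ at fixed $\eta$. The two are related by

$$g=u-\frac{P_z}{P}\int_0^zu,\qquad u=g+P_z\int_0^z\frac gP.$$

Linearizing (2.5) at a solution gives

$$\mathcal L_Pu=w\big(g_x-(wg)_{\eta\eta}\big),\qquad \mathcal R_\lambda u=\big(g-\lambda(wg)_\eta\big)|_{\eta=0},$$

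with the right sides written in the variables $(x,\eta)$. By density, these identities hold under the regularity assumed in (a).

In (a), we have $|u(x,z)|\le|u(x,0)|+\sqrt z\,\|u_z(x,\cdot)\|$. Hence $\overline{|g|}(\eta)\le C\langle\eta\rangle^{1/2}$, and Lemma 2.2 gives $g=0$. Part (b) is Lemma 2.3 with $k=w$ and source $G/w$. ∎

## 3. Approximate solutions

Fix $f_0,f_1,m$ as in Theorem 2, and let $M_0=\max_i\|f_i\|_{L^\infty}$. Put $c_0=\min_{i,x}|f_i|$ if neither function has a zero, and $c_0=\min_i|\bar f_i|$ otherwise. Apply Proposition 2.4 with

$$c=\tfrac12\min(c_0,m),\qquad \mathcal F=\{f_i+t:\ i=0,1,\ |t|\le M_0\}.$$

Set $\Lambda=0$ if neither function has a zero, and $\Lambda=\Lambda_*$ otherwise.

From now on, $\varepsilon$ is small, $\delta\geq\Lambda\varepsilon$, and (H) holds. All bounds are uniform in such pairs $(\varepsilon,\delta)$. The layers $P_i$ exist, and $|b_i|\le M_0$. Put $t_i=s_i\delta\ell'$. Then

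$$\ell(i)=b_i+t_i,\qquad |t_i|\le M_0\min(1,2\delta).$$

**Lemma 3.1.** *Proposition 2.4 applies to the data $(f_i+t_i,\lambda)$. The resulting layers $P_i^*$ and their limits $b_i^*$ satisfy*

$$b_i^*=\ell(i)+O(\varepsilon),\qquad \|(P_i^*-b_i^*)-(P_i-b_i)\|_{L^\infty}\le C\varepsilon.$$

*Proof.* If $\delta\le c/(2M_0)$, then $|t_i|\le c_0/2$. So $f_i+t_i$ falls under the same case as $f_i$, and its mean has the same sign. Apply (2.8) with $\rho=\delta$ and use $a\delta\le\varepsilon$.

If $\delta\geq c/(2M_0)$, then $a=O(\varepsilon)$ and $\lambda\ge\Lambda_*$. Moreover,

$$\bar f_i+t_i=\ell(i)+O(\varepsilon)=\ell_\delta[\bar f_0,\bar f_1](i)+O(\varepsilon).$$

By (H), case 2 applies. Each of $P_i$ and $P_i^*$ equals the mean of its datum up to $O(\varepsilon)$, and the claims follow. ∎

### 3.1 The ansatz

Let $\mathfrak a=(L,\beta_0,\beta_1)$, with $L(y)$ affine and $\beta_i\in\mathcal S$. We write $\mathfrak a=O(\rho)$ if $L(i)+\beta_i=O_a(\rho)$ for $i=0,1$.

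Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put

$$\Phi_i(x,z)=-\chi(\varepsilon z)\int_z^\infty\beta_i\,dz'.$$

Let $H$ be harmonic in $\Omega$ with $H(x,i)=-s_i\Phi_i(x,0)$. If $\mathfrak a=O(\rho)$, then $H=O(a\rho)$ in $C^\infty(\bar\Omega)$. Define

$$\Psi^e=\int_0^yL+\varepsilon H,\qquad \Psi=\Psi^e+\varepsilon\sum_is_i\Phi_i(x,y_i/\varepsilon),\qquad \mathbf U[\mathfrak a]=(U,V)=\nabla^\perp\Psi.$$

This field is divergence free, and $V=0$ on both walls. Its Navier boundary values are

$$S_i[\mathfrak a]:=(U-s_i\delta U_y)|_{y=i}=\mathcal R_\lambda\big(L(i)+\beta_i\big)-s_i\delta L'+\varepsilon(H_y-s_i\delta H_{yy})|_{y=i}.\tag{3.1}$$

The last term is linear in $\mathfrak a$. By (1.6), it is $O(\varepsilon\rho)$ when $\mathfrak a=O(\rho)$.

Let $\mathcal N(\mathbf U)=\mathbf U\cdot\nabla\mathbf U-\varepsilon^2\Delta\mathbf U$. The field $\mathbf U^e=(U^e,V^e)=\nabla^\perp\Psi^e$ has constant vorticity $L'$. Hence

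$$\mathcal N(\mathbf U^e)=\nabla\big(\tfrac12|\mathbf U^e|^2-L'\Psi^e\big).$$

For $y\le\frac12$, write $\Phi=\Phi_0$ and $z=y/\varepsilon$. Then $\mathcal N(\mathbf U)-\mathcal N(\mathbf U^e)=(r_1,\varepsilon r_2)$, where

$$\begin{aligned}
r_1&=(U^e+\Phi_z)\Phi_{xz}-(H_x+\Phi_x)\Phi_{zz}-\Phi_{zzz}+\varepsilon\big(\Phi_zH_{xy}-\Phi_xU^e_y-\varepsilon\Phi_{xxz}\big),\\
r_2&=-(U^e+\Phi_z)\Phi_{xx}+(H_x+\Phi_x)\Phi_{xz}-\Phi_zH_{xx}+\Phi_{xzz}+\varepsilon\Phi_xH_{xy}+\varepsilon^2\Phi_{xxx}.
\end{aligned}$$

Extend $r_1,r_2$ by zero for $z\ge1/(2\varepsilon)$. The pressure $\varepsilon^2\int_z^\infty r_2$ removes the second component and changes the first to $R_0=r_1+\varepsilon^2\partial_x\int_z^\infty r_2$. The upper wall is treated by the reflection $(y,v)\mapsto(1-y,-v)$. So, for a periodic pressure $\pi$,

$$\mathcal N(\mathbf U)+\nabla\pi=\mathbf R:=\Big(\sum_iR_i[\mathfrak a](x,y_i/\varepsilon),\,0\Big).\tag{3.2}$$

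In $r_1$ we substitute

$$U^e=L(0)+\varepsilon(zL'+H_y),\qquad H_x+\Phi_x=\int_0^z\Phi_{xz}\,dz'+\varepsilon z\int_0^1H_{xy}(x,t\varepsilon z)\,dt.$$

By rapid decay, the linear map $\beta_0\mapsto(\Phi_z-\beta_0)/\varepsilon$ is bounded on $\mathcal S$ uniformly in $\varepsilon$. It follows that

$$R_i[\mathfrak a]=\mathcal P\big(L(i)+\beta_i\big)+\varepsilon\tilde R_i[\mathfrak a].\tag{3.3}$$

Here $\tilde R_i$ is the sum of a linear map of $\beta_i$ and a bilinear map of $(\mathfrak a,\beta_i)$. Both take values in $\mathcal S$ and are bounded uniformly in $\varepsilon$. Consequently, if $\mathfrak a=O(1)$ and $\dot{\mathfrak a}=O(\rho)$ with $\rho\le1$, then

$$\tilde R_i[\mathfrak a]=O_{\mathcal S}(a),\qquad \tilde R_i[\mathfrak a+\dot{\mathfrak a}]-\tilde R_i[\mathfrak a]=O_{\mathcal S}(a\rho).\tag{3.4}$$

### 3.2 Correction to all orders

Let $\mathfrak a_*=(\ell,\,P_0^*-b_0^*,\,P_1^*-b_1^*)$.

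**Proposition 3.2.** *For each $n\ge1$ there is $\mathfrak a_n=\mathfrak a_*+O(\varepsilon)$ such that*

$$S_i[\mathfrak a_n]=f_i,\qquad R_i[\mathfrak a_n]=O_{\mathcal S}(a\varepsilon^n).$$

*Moreover, $\mathfrak a_{n'}-\mathfrak a_n=O(\varepsilon^n)$ for $n'\ge n$. The required smallness of $\varepsilon$ does not depend on $n$.*

*Proof.* We first construct, by induction on $n$, triples $\mathfrak a=\mathfrak a_*+O(\varepsilon)$ with

$$R_i[\mathfrak a]=O_{\mathcal S}(a\varepsilon^n),\qquad S_i[\mathfrak a]-f_i=O(\varepsilon^n).\tag{3.5}$$

For $n=1$ take $\mathfrak a_*$. Use Lemma 3.1, (3.1), (3.3), and the identity $\mathcal P(P_i^*+t)=t\,\partial_xP_i^*$ for constant $t$.

Suppose (3.5) holds for some $n$. Proposition 2.5(b) gives $u_i=O_a(\varepsilon^n)$ and $e_i=O_a(1)$ such that

$$\mathcal L_{P_i^*}u_i=-R_i[\mathfrak a],\quad \mathcal R_\lambda u_i=f_i-S_i[\mathfrak a],\qquad \mathcal L_{P_i^*}e_i=0,\quad \mathcal R_\lambda e_i=1,$$

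and $e_{i,\infty}=1+O(a)$. Put

$$\sigma=\frac{u_{1,\infty}-u_{0,\infty}}{1+\delta(e_{0,\infty}+e_{1,\infty})},\qquad \dot u_i=u_i+s_i\delta\sigma e_i.$$

The denominator is $1+2\delta+O(\varepsilon)$ and does not depend on $n$. Hence $\dot u_i=O_a(\varepsilon^n)$. Also $\dot u_{1,\infty}-\dot u_{0,\infty}=\sigma$.

Define $\dot{\mathfrak a}$ by $\dot L(i)+\dot\beta_i=\dot u_i$. Then $\dot{\mathfrak a}=O(\varepsilon^n)$ and $\dot L'=\sigma$. By (3.1), $S_i[\mathfrak a+\dot{\mathfrak a}]-f_i=O(\varepsilon^{n+1})$.

Since $B(O_a(\rho),O_a(\rho'))=O_{\mathcal S}(a\rho\rho')$ and $L(i)+\beta_i-P_i^*=O_a(\varepsilon)$, (3.3) and (3.4) give

$$R_i[\mathfrak a+\dot{\mathfrak a}]=R_i[\mathfrak a]+\mathcal L_{P_i^*}\dot u_i+O_{\mathcal S}(a\varepsilon^{n+1})=O_{\mathcal S}(a\varepsilon^{n+1}).$$

This completes the induction.

To obtain $\mathfrak a_n$ from the triple in (3.5), add to $\beta_i$ the function

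$$\frac{f_i-S_i[\mathfrak a]}{1+2\lambda}\,(1-z)e^{-z}=O_{\mathcal S}(a\varepsilon^n).$$

Its integral in $z$ is zero, so $H$ does not change. The boundary conditions become exact, and $R_i$ changes by $O_{\mathcal S}(a\varepsilon^n)$. ∎

## 4. The linearized Navier–Stokes problem

Fix $n$ and let $\mathbf U=\mathbf U[\mathfrak a_n]$. Put $d=\min(y,1-y)$ and write $U=L+\varepsilon H_y+U^b$. The construction gives

$$\begin{gathered}
|U^b|+|U^b_x|+d|U^b_y|\le Ca\langle d/\varepsilon\rangle^{-2},\qquad |V|+|V_x|\le C\varepsilon,\\
|U|+|U_x|+(\varepsilon+d)|\nabla U|+\varepsilon d\,|\nabla^2U|\le C.
\end{gathered}\tag{4.1}$$

Near wall $i$ we have $|U-P_i^*(x,y_i/\varepsilon)|\le C(\varepsilon+y_i)$. So there is $d_0\in(0,\frac18)$ such that, for small $\varepsilon$,

$$|U|\ge c/4\qquad\text{where }d\le2d_0.\tag{4.2}$$

On each $\Omega_\tau$, the function $\Delta\Psi-L'$ and its derivatives are $O(\varepsilon^j)$ for every $j$.

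Let $X$ be the space of divergence-free fields in $H^2(\Omega)$ that satisfy (1.2) with $f_0=f_1=0$. Consider

$$\mathbf U\cdot\nabla\mathbf u+\mathbf u\cdot\nabla\mathbf U-\varepsilon^2\Delta\mathbf u+\nabla p=F,\qquad \mathbf u\in X,\quad p\in H^1(\Omega),\tag{4.3}$$

and set $\|F\|_*=\|F\|+\delta\,\big|\int_\Omega F_1\big|$.

**Proposition 4.1.** *For small $\varepsilon$ and every $F\in L^2(\Omega)$, problem (4.3) has a unique solution $\mathbf u$, and*

$$\|\mathbf u\|_{H^2}\le C\varepsilon^{-5}\|F\|_*.$$

The proof occupies the rest of this section. Terms containing $\delta^{-1}$ are omitted when $\delta=0$. For a solution of (4.3), put $\omega=u_y-v_x$ and

$$E^2=\varepsilon^2\|\mathbf u\|_{H^1}^2+\frac{\varepsilon^2}{\delta}\|u\|_{L^2(\partial\Omega)}^2,\qquad N^2=E^2+\|\nabla v\|^2,\qquad Z=a\,\|\langle d/\varepsilon\rangle^{-2}u\|.$$

Note that $\mathbf u_x=-\nabla^\perp v$ and $\bar v=0$. Hardy's inequality gives $\|v/d\|\le C\|v_y\|$.

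### Step 1. Preliminary bounds

From $|u(x,y)|\le|u(x,i)|+\sqrt{y_i}\,\|u_y(x,\cdot)\|$ and $\varepsilon\|u\|^2_{L^2(\partial\Omega)}\le\lambda E^2$ we get

$$Z\le Ca\sqrt{1+\lambda}\,E=C\sqrt a\,E.\tag{4.4}$$

The convection term can be written as

$$\mathbf U\cdot\nabla\mathbf u+\mathbf u\cdot\nabla\mathbf U=-U\nabla^\perp v+v\nabla^\perp U+\mathbf r,\qquad \mathbf r=V\mathbf u_y+u\mathbf U_x.\tag{4.5}$$

By (4.1) and (4.4), $\|\mathbf r\|\le CE$. So the whole convection term has norm at most $CN$.

Write (4.3) as $-\varepsilon^2\Delta\mathbf u+\nabla p=F'$, where $\|F'\|\le\|F\|+CN$. Test with $-\mathbf u_{xx}$, after truncating the Fourier series in $x$. The boundary term has a favourable sign, so $\varepsilon^2\|\nabla\mathbf u_x\|\le\|F'\|$.

The equation then gives $\|\nabla p_x\|_{H^{-1}}\le C\|F'\|$. Since $p_x$ has mean zero, Nečas' inequality yields $\|p_x\|\le C\|F'\|$. The first component of the equation now bounds $\varepsilon^2u_{yy}$, and $v_{yy}=-u_{xy}$. Thus, uniformly in $\delta$,

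$$\varepsilon^2\|\mathbf u\|_{H^2}\le C(N+\|F\|).\tag{4.6}$$

### Step 2. Energy estimate

We claim that

$$E^2\le CN(\|v\|+Z)+C\varepsilon^{-2}\|F\|_*^2.\tag{4.7}$$

Testing (4.3) with $\mathbf u$ gives

$$\varepsilon^2\|\nabla\mathbf u\|^2+\frac{\varepsilon^2}\delta\|u\|^2_{L^2(\partial\Omega)}=\int F\cdot\mathbf u-\int(uvV_x-v^2U_x)-\int(u^2U_x+uvU_y).$$

The first integral is at most $\varepsilon^{-1}\|F\|E$ in absolute value, and the second is at most $CN\|v\|$. In the third we split $U=L+\varepsilon H_y+U^b$.

* The part $L$ contributes $L'\int(u-\bar u)v$, which is bounded by $C\|u_x\|\|v\|$.
* The part $\varepsilon H_y$ contributes $\varepsilon\int v\big(uH_{yy}-2(uH_y)_y\big)$, after integrating by parts and using $u_x=-v_y$. This is bounded by $CE\|v\|$.
* The part $U^b$ contributes $\int u(2v_yU^b+vU^b_y)$, which is bounded by $CZ\|v_y\|$.

Integrating the first component of (4.3) over $\Omega$ gives $\varepsilon^2\int_{\partial\Omega}u=\delta\int_\Omega F_1$. Poincaré's inequality therefore gives $\|\mathbf u\|\le C\|\nabla\mathbf u\|+C\varepsilon^{-2}\|F\|_*$. Together these bounds prove (4.7).

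### Step 3. Estimate near the walls

We claim that

$$\|\nabla v\|^2_{L^2(\{d<d_0\})}\le C\big(\|v\|^2+EN+\|F\|^2\big).\tag{4.8}$$

By reflection, it suffices to consider the lower wall. Let $\theta(y)$ be a cutoff equal to $1$ on $[0,d_0]$ and supported in $[0,2d_0]$. There (4.2) allows us to put

$$q=v/U,\qquad \mu=\theta^2/U,\qquad \mathbf w=\nabla^\perp(\theta^2q)=-\mu\,\mathbf u_x+v\nabla^\perp\mu.$$

The field $\mathbf w$ is divergence free and tangent to the walls, and $\|\mathbf w\|\le C\|\nabla(\theta q)\|$. The convection term (4.5) equals $-U^2\nabla^\perp q+\mathbf r$. Testing with $\mathbf w$ therefore gives

$$\int U^2|\nabla(\theta q)|^2=\int\theta'^2v^2+\int(\mathbf r-F)\cdot\mathbf w+\varepsilon^2\int\nabla\mathbf u:\nabla\mathbf w+\frac{\varepsilon^2}\delta\int_{y=0}uw_1.$$

By (4.1), $|\mu_x|\le C$, $|\nabla\mu|\le C/\varepsilon$ and $|\nabla^2\mu|\le C/(\varepsilon y)$. Hence

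$$|\nabla\mathbf w+\mu\nabla\mathbf u_x|\le C\varepsilon^{-1}\big(|\nabla v|+|v|/y\big).$$

Also $w_1=-\mu u_x$ on the wall. After integrating by parts in $x$, the last two terms of the identity become

$$\frac{\varepsilon^2}2\int\mu_x|\nabla\mathbf u|^2+\frac{\varepsilon^2}{2\delta}\int_{y=0}\mu_xu^2+O(EN)=O(EN).$$

By Young's inequality, $\|\nabla(\theta q)\|^2$ is bounded by the right side of (4.8). Finally, $y|\nabla U|\le C$ and Hardy's inequality give $\|\nabla(\theta v)\|\le C\|\nabla(\theta q)\|$. This proves (4.8).

### Step 4. Interior vorticity

We claim that for each $\tau\in(0,d_0]$, and for $\varepsilon$ small depending on $\tau$,

$$Y(\tau):=\|\nabla\omega\|_{L^2(\Omega_\tau)}\le C_\tau\big(\varepsilon N+\varepsilon^{-3}\|F\|\big).\tag{4.9}$$

The argument allows $U$ to vanish in the middle of the channel. Constants in this step may depend on $\tau$.

Let $\phi=\int_0^yu$, so that $\mathbf u=\nabla^\perp\phi$. Equation (4.3) reads

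$$-\omega\nabla\Psi-\varepsilon^2\nabla^\perp\omega+\nabla(p+\mathbf U\cdot\mathbf u-L'\phi)=G:=F+(\Delta\Psi-L')\nabla\phi.$$

Let $\theta\in H^1(\Omega)$ have gradient supported in $\Omega_\tau$. It may equal different constants near the two walls. Since the pressure is periodic, testing with $\nabla^\perp\theta$ gives

$$\int\omega\,\mathbf U\cdot\nabla\theta-\varepsilon^2\int\nabla\omega\cdot\nabla\theta=\int G\cdot\nabla^\perp\theta.\tag{4.10}$$

Put $g=\varepsilon^{-2}\|G\|_{L^2(\Omega_\tau)}$. Then $g\le\varepsilon^{-2}\|F\|+C\varepsilon^2N$.

In each strip $\tau<y_i<2\tau$ we have $|\Psi_y|\ge c/4$ and $|\Psi_x|\le C\varepsilon$. So the strip contains a band of streamlines on which $(x,\Psi)\in\mathbb T\times I_i$ are uniformly bi-Lipschitz coordinates. The length of the interval $I_i$ is bounded below. In these coordinates,

$$\mathbf U\cdot\nabla=U\partial_x,\qquad dx\,dy=dx\,d\Psi/|U|.$$

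On each band write $\omega=\omega^0(\Psi)+\omega^\sharp$, where $\omega^0$ is the $x$-mean at fixed $\Psi$. Let $\Theta$ be the mean-zero $x$-primitive of $\omega^\sharp$ at fixed $\Psi$. On the bands, $\|\omega^\sharp\|+\|\Theta\|_{H^1}\le CY(\tau)$. Let $\Sigma$ be the union of the two smaller bands on which $\Psi$ lies in the middle half of $I_i$.

First, in one band at a time, take $\theta=\rho(\Psi)\Theta$. Here $\rho\ge0$ is a cutoff supported in $I_i$ and equal to $1$ on its middle half. The first term of (4.10) is then $\pm\int\rho\,(\omega^\sharp)^2\,dx\,d\Psi$. Hence

$$\|\omega^\sharp\|^2_{L^2(\Sigma)}\le C\varepsilon^2\big(Y(\tau)+g\big)Y(\tau).\tag{4.11}$$

Next choose a cutoff $\vartheta\ge0$ that equals $1$ between the two components of $\Sigma$, vanishes between $\Sigma$ and the walls, and is a function of $\Psi$ on each component. Then $\mathbf U\cdot\nabla\vartheta=0$. Integrating in $\Psi$ produces $\Gamma\in H^1(\Omega)$ with $\nabla\Gamma=\omega^0\nabla\vartheta$.

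Take $\theta=\vartheta\omega-\Gamma$, so that $\nabla\theta=\vartheta\nabla\omega+\omega^\sharp\nabla\vartheta$. The first term of (4.10) is now $\frac12\int\vartheta\,\mathbf U\cdot\nabla(\omega^2)=0$. Therefore

$$Y(2\tau)^2\le C\big(\|\omega^\sharp\|_{L^2(\Sigma)}+g\big)Y(\tau).$$

Together with (4.11), this gives

$$Y(2\tau)\le C\big(\varepsilon^{1/2}Y(\tau)+\varepsilon^{-1/2}g\big).$$

Apply this inequality six times, starting from $\tau/64$, and bound $Y(\tau/64)$ by (4.6). The result is (4.9).

### Step 5. Compactness

We claim that, for small $\varepsilon$,

$$N\le C\varepsilon^{-3}\|F\|_*.\tag{4.12}$$

Otherwise there is a sequence of admissible pairs $(\varepsilon,\delta)$ and solutions of (4.3) with

$$\varepsilon\to0,\qquad N=1,\qquad \varepsilon^{-3}\|F\|_*\to0.$$

We pass to subsequences without comment.

By (4.9), $\Delta v=-\omega_x\to0$ in $L^2_{\rm loc}(\Omega)$. The weak limit of $v$ in $H_0^1(\Omega)$ is therefore harmonic, hence zero. Rellich's theorem and the interior elliptic estimate give

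$$\|v\|\to0,\qquad \|\nabla v\|_{L^2(\Omega_{d_0})}\to0.\tag{4.13}$$

It now suffices to prove that $Z\to0$. Indeed, (4.7) then gives $E\to0$. Next, (4.8) and (4.13) give $\|\nabla v\|\to0$, which contradicts $N=1$.

If $\lambda\to\infty$, then $Z\to0$ by (4.4). So assume $\lambda\to\lambda_0\in[0,\infty)$, and consider the lower wall. Bounded subsets of $\mathcal S_c$ are precompact, so $P_0^*$ converges to a layer $P$. Locally in $C^1(D)$,

$$U(x,\varepsilon z)\to P,\qquad \varepsilon^{-1}V(x,\varepsilon z)\to-\int_0^zP_x.\tag{4.14}$$

Put $\hat u(x,z)=\varepsilon^{1/2}u(x,\varepsilon z)$ for $0<z<1/\varepsilon$. Then $\varepsilon^{-1/2}v(x,\varepsilon z)=-\int_0^z\hat u_x$, and

$$\|\hat u_x\|\le1,\qquad \|\hat u_z\|\le1,\qquad \|\hat u(\cdot,0)\|_{L^2(\mathbb T)}^2\le\lambda.$$

So $\hat u$ converges weakly in $H^1_{\rm loc}(D)$ to a function $u_*$ with $\nabla u_*\in L^2(D)$. Since $\|\hat u(\cdot,z)\|_{L^2(\mathbb T)}\le C\langle z\rangle^{1/2}$, Rellich's theorem gives

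$$\|\langle y/\varepsilon\rangle^{-2}u\|=\|\langle z\rangle^{-2}\hat u\|\to\|\langle z\rangle^{-2}u_*\|.\tag{4.15}$$

Let $\varphi\in C_c^\infty(D)$ satisfy $\int_0^\infty\varphi\,dz=0$ for every $x$. If $\lambda_0=0$, assume also that $\varphi$ vanishes near $z=0$. Test (4.3) with

$$\mathbf w=\nabla^\perp\Big(\varepsilon^{1/2}\int_0^{y/\varepsilon}\varphi\,dz\Big).$$

We have $\|\mathbf w\|+\|\partial_xw_1\|+\|\nabla w_2\|\le C$ and $\|w_2\|\le C\varepsilon$. The pressure drops out. The convection term is bounded in $L^2$, so the second component contributes $o(1)$. So do $F$ and $\varepsilon^2u_{xx}$. By (4.14), the limit is

$$\int_D\big(B(P,u_*)+B(u_*,P)\big)\varphi+\int_D\partial_zu_*\,\varphi_z+\frac1{\lambda_0}\int_{z=0}u_*\varphi=0,\tag{4.16}$$

with the last term omitted if $\lambda_0=0$.

Since $\nabla u_*\in L^2(D)$ and $\nabla P$ decays rapidly, $B(P,u_*)+B(u_*,P)$ lies in $L^2(D)$. This allows us to drop the condition $\int\varphi\,dz=0$. Indeed, take $\rho\in C_c^\infty(0,\infty)$ with $\int\rho=1$, and subtract $R^{-1}\rho(z/R)\int_0^\infty\varphi\,dz$ from a general $\varphi$. This correction tends to zero in $H^1(D)$ as $R\to\infty$.

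Hence $\mathcal L_Pu_*=0$ and $\partial_z^2u_*\in L^2(D)$. Moreover $\mathcal R_{\lambda_0}u_*=0$. This follows from (4.16) if $\lambda_0>0$, and from $\|\hat u(\cdot,0)\|^2\le\lambda$ if $\lambda_0=0$. Proposition 2.5(a) gives $u_*=0$.

By (4.15) and the same argument at the upper wall, $Z\to0$. This proves (4.12).

The estimate in Proposition 4.1 follows from (4.6) and (4.12), and it implies uniqueness. For fixed $\varepsilon$ and $\delta$, the Stokes problem is uniquely solvable in $X$, by the Lax–Milgram theorem and $H^2$ regularity. The convection terms are compact from $X$ to $L^2$. So existence follows from the Fredholm alternative. ∎

## 5. Proofs of the main results

**Proof of Theorem 2.** Let $\mathbf U_n=\mathbf U[\mathfrak a_n]$, and let $\mathbf R_n$ be its residual in (3.2). By Proposition 3.2 and (1.6),

$$\|\mathbf R_n\|_*\le C_n(1+\delta)a\varepsilon^n\le C_n\varepsilon^n.$$

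For $\mathbf w,\mathbf w'\in X$ we have $\int_\Omega\mathbf w\cdot\nabla\mathbf w'=0$. Hence, uniformly in $\delta$,

$$\|\mathbf w\cdot\nabla\mathbf w'\|_*\le C\|\mathbf w\|_{H^2}\|\mathbf w'\|_{H^2}.$$

Take $\mathbf U=\mathbf U_{12}$. Let $\mathcal T\mathbf w$ be the solution of (4.3) with $F=-\mathbf R_{12}-\mathbf w\cdot\nabla\mathbf w$. On the ball $\|\mathbf w\|_{H^2}\le\varepsilon^6$ of $X$, Proposition 4.1 gives $\|\mathcal T\mathbf w\|_{H^2}\le C\varepsilon^7$ and a Lipschitz constant at most $C\varepsilon$. For small $\varepsilon$, the map $\mathcal T$ therefore has a fixed point $\mathbf w$ in this ball.

The field $\mathbf u=\mathbf U_{12}+\mathbf w$ solves (1.1)–(1.2), and it is smooth by elliptic regularity. Estimate (1.4) follows from $\mathfrak a_{12}=\mathfrak a_*+O(\varepsilon)$, Lemma 3.1 and the embedding $H^2\subset L^\infty$.

For $n\ge12$, the field $\mathbf w_n=\mathbf U_n-\mathbf U_{12}$ lies in $X$ and satisfies

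$$\|\mathbf w_n\|_{H^2}\le C_n\varepsilon^{10},\qquad \|\mathbf w_n-\mathcal T\mathbf w_n\|_{H^2}\le C\varepsilon^{-5}\|\mathbf R_n\|_*.$$

If $C_n\varepsilon^4\le1$, then $\mathbf w_n$ lies in the ball, and the contraction property gives

$$\|\mathbf u-\mathbf U_n\|_{H^2}\le C_n'\varepsilon^{n-5}.$$

For the remaining $\varepsilon\le\varepsilon_0$, the same bound holds after enlarging $C_n'$.

On $\Omega_\tau$, the vorticity of $\mathbf U_n$ equals a constant $\ell'+O(\varepsilon)$, up to an error smaller than every power of $\varepsilon$. Let $A$ be the mean of $\omega=u_y-v_x$ over $\Omega_{1/4}$. Then $A=\ell'+O(\varepsilon)$, and

$$\|\omega-A\|_{H^1(\Omega_\tau)}\le C_{n,\tau}\varepsilon^{n-5}.$$

The equation $\varepsilon^2\Delta\omega=\mathbf u\cdot\nabla\omega$ upgrades this to $H^2(\Omega_{2\tau})$, with a loss of $\varepsilon^{-2}$. Since $n$ and $\tau$ are arbitrary, (1.5) follows. ∎

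The rate in (1.4) cannot be improved in general. Fix $\lambda$ and a nonconstant positive $f_0$. By (4.14), $\varepsilon^{-1}v(x,\varepsilon z)$ tends to $-\int_0^z\partial_xP_0$, which is not identically zero.

**Proof of Corollary 3.** Condition (H) is automatic. If $\alpha\geq1$, then $\Lambda=0$. If $\alpha<1$, then $\lambda\to\infty$. So Theorem 2 applies for small $\varepsilon$.

For bounded $c_0,c_1$, the function $\ell_\delta[c_0,c_1]$ differs from $\ell_0[c_0,c_1]$ by $O(\delta)$, and from $(c_0+c_1)/2$ by $O(1/\delta)$. With (1.4), this settles the case $\alpha=1$.

If $\alpha<1$, Proposition 2.4 gives $|P_i-\bar f_i|\le Ca\le C\varepsilon^{1-\alpha}$. The last three rows follow.

If $\alpha>1$, then $P[f_i,\lambda]$ is also the layer with data $(\tilde f_i,0)$, where $\tilde f_i=P[f_i,\lambda](\cdot,0)=f_i+O(\lambda)$. By (2.8),

$$\|P[f_i,\lambda]-P[f_i,0]\|_{L^\infty}\le C\lambda=C\varepsilon^{\alpha-1}.$$

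Since $\mathcal B(f_i,0)=(\overline{f_i^2})^{1/2}$, the first row follows. ∎
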